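\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sO}{\widetilde O}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\title{Output-sensitive elimination for generic sparse polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a probabilistic symbolic algorithm that computes a geometric resolution of a coordinate projection of the variety defined in the torus by a generic sparse system. Its complexity is polynomial in the size of the input and, up to logarithmic factors, quadratic in the degree of the output. The degree of the variety being projected, which can be exponentially larger, plays no role, and no mixed subdivision is needed. For projections of positive dimension, we also compute a dense description in time quasi-linear in its size.
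\end{abstract}

\section{Introduction}

Let $\mathbf f=(f_1,\dots,f_r)$ be polynomials in $\Q[X_1,\dots,X_n]$ with generic coefficients and supports $\cA=(\cA_1,\dots,\cA_r)$, and let $V^*(\mathbf f)\subset\C^n$ be the Zariski closure of the set of their common zeros in $(\C^*)^n$. This variety is non-empty exactly when
\begin{equation}\label{eq:hall}
\dim\Big(\sum_{j\in J}\cA_j\Big)\ge \#J\quad\hbox{for every }J\subset\{1,\dots,r\}.
\end{equation}
Writing $\pi:\C^n\to\C^\ell$ for the projection to the first $\ell$ coordinates, we want to describe $W=\overline{\pi(V^*(\mathbf f))}$ at a cost governed by $W$ itself.

For general systems, the solvers of \cite{GHMMP98}, \cite{GLS01} and \cite{vdHL21} add the equations one at a time, and their cost depends on the degrees of the intermediate varieties. For sparse systems, Bernstein's theorem \cite{Ber75} led to the polyhedral deformations of \cite{HS95} and to their symbolic version \cite{JMSW09}, which is used in \cite{HJS13} and \cite{HJS25} to describe components of positive dimension. These deformations start from the mixed cells of a subdivision; the cost of finding them is bounded in \cite{Mal17} in terms of quermassintegrals. When $W$ is a hypersurface, its Newton polytope is described in \cite{EK08}, and algorithms for such polytopes are given in \cite{EFKP13} and \cite{MM25}. For the particular case of the sparse resultant, \cite{JS18} constructs a straight-line program of length polynomial in its degree, its number of variables and the size of the exponents.

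The problem above was addressed by Herrero, Jeronimo and Sabia. Let $N=\sum_j\#\cA_j$ and let $d\ge2$ bound the degrees of the $f_j$. By \cite[Theorem 1]{HJS14}, a geometric resolution of $W$ can be computed with
\begin{equation}\label{eq:old}
\sO\big(rn^2N\log(d)(\cD^3+\cD\mathcal E)+r\cD^6\big)
\end{equation}
operations in $\Q$, where $\cD=\deg V^*(\mathbf f)$, $\mathcal E$ is a sum of $r$ further mixed volumes, and $\sO$ omits logarithmic factors. This estimate leaves out the computation of mixed cells and a factor depending on the subdivision. We know of no published bound for this problem that is polynomial in the input size and the degree of $W$. Our main result provides one:

\begin{theorem}\label{thm:main}
Let $\mathbf f$ be a system with generic rational coefficients whose supports satisfy (\ref{eq:hall}). There is a probabilistic algorithm that computes a geometric resolution of $W=\overline{\pi(V^*(\mathbf f))}$ with
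$$\sO\big(N\log(d)\,(n+r^3\delta^2)\big)$$
operations in $\Q$, where $\delta\le\deg W$ is the degree of the minimal polynomial in the output. The coefficients of the output are encoded by a straight-line program whose length satisfies the same bound. The only other cost is a deterministic computation on the exponents, which takes a number of bit operations polynomial in $n$, $N$ and $\log d$.
\end{theorem}

The hypotheses, the free variables and the output are those of \cite{HJS14}, and $\delta$ need not be known in advance. Since $\deg W\le\cD$, the exponent of $\cD$ in (\ref{eq:old}) drops from $6$ to $2$ even in the worst case. Moreover, in the family of Section \ref{sec:examples} we have $\delta=r$ and $\cD=2^r-1$. The output lists at least $\delta$ coefficients, so the complexity is polynomial in the sizes of the input and the output.

For the dense encoding we obtain an essentially optimal dependence on the output size:

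\begin{theorem}\label{thm:dense}
With the same hypotheses, let $t=\dim W$ and $D=\deg W$, and assume $1\le t<\ell$. A Kronecker representation of $W$ in generic coordinates, which consists of polynomials of degree at most $D$ in $t+1$ variables, can be computed probabilistically
\begin{enumerate}[(a)]
\item as a division-free straight-line program, with $(nN\log d)^{O(1)}\,\sO(D^2)$ operations in $\Q$;
\item in dense form, with $(nN\log d)^{O(1)}\,\sO\big(\binom{D+t+1}{t+1}\big)$ operations in $\Q$.
\end{enumerate}
If $W$ is a hypersurface, the same bounds hold for computing its equation in $X_1,\dots,X_\ell$.
\end{theorem}

We also show that bounds of this kind cannot be extended to arbitrary coefficients, nor to the whole affine zero set of a generic system, unless $\mathrm{NP}\subset\mathrm{BPP}$ (Proposition \ref{prop:hard}). We leave open whether the exponent $2$ in Theorem \ref{thm:main} can be lowered.

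The proof first replaces $\mathbf f$ by a square system with exactly $\delta$ solutions. This system is then solved starting from binomials, which are exchanged for the actual equations one at a time. Each exchange lifts a curve and intersects it with a hypersurface, as in \cite{GHMMP98} and \cite{GLS01}. The coordinates may have degree much larger than $\delta$ on this curve, so we only reconstruct one norm and some of its derivatives with respect to the coefficients. Recovering a root from the derivatives of a resultant is a classical idea (see \cite{GKZ94}). Our reduction to a square system is modeled on the role of essential families and lattice indices for sparse resultants (\cite{PS93}, \cite{DS15}), and is related to the triangular and lacunary decompositions of \cite{Est19} and \cite{BRSY21}.

Section \ref{sec:prelim} fixes the notation and the computational model. Section \ref{sec:theory} contains the reduction and the formulas behind the exchange step. In Section \ref{sec:alg} we describe and analyze the algorithms, give examples and prove the hardness result.

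\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

Let $k$ be a field of characteristic zero, $Z\subset\overline k^{\,s}$ a finite set defined over $k$, and $\mu$ a linear form that separates its points. The \emph{geometric resolution} of $Z$ associated with $\mu$ consists of the minimal polynomial $q=\prod_{x\in Z}(Y-\mu(x))$ and the polynomials $v_i\in k[Y]$ of degree less than $\#Z$ such that $x_i=v_i(\mu(x))$ on $Z$. Replacing each $v_i$ by $w_i=q'v_i\bmod q$ gives the \emph{Kronecker representation}. If $W$ is equidimensional of dimension $t$ and $X_1,\dots,X_t$ are algebraically independent on each of its components, these notions are applied to the generic fiber of $W$ over $k(X_1,\dots,X_t)$, and $X_1,\dots,X_t$ are called the \emph{free variables}.

We will use fractional exponents. A \emph{lattice} is a finitely generated group $\Lambda$ with $\Z^m\subset\Lambda\subset\Q^m$, and its torus is $\T_\Lambda=\operatorname{Hom}(\Lambda,\overline k^*)$. The value of $x\in\T_\Lambda$ at $b\in\Lambda$ is written $x^b$, and $x_i=x^{e_i}$, where $e_1,\dots,e_m$ is the canonical basis. By Bernstein's theorem, a system with indeterminate coefficients and supports $B_1,\dots,B_m\subset\Lambda$ has exactly $[\Lambda:\Z^m]\,MV(B_1,\dots,B_m)$ solutions in $\T_\Lambda$. Here $MV$ is the mixed volume of the convex hulls. It is monotone under inclusion and equals $1$ for the sets $\{0,e_i\}$.

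\subsection{Computational model}\label{sec:model}

We count arithmetic operations and zero tests in the base field at unit cost. For univariate polynomials of degree at most $s$, each of the following takes $\sO(s)$ operations: multiplication, division, gcd, modular inversion, Taylor shift, Pad\'e approximation, and conversion between coefficients and power sums of the roots. The same holds for the product, inverse, logarithm and exponential of power series at precision $s$ over a commutative $\Q$-algebra (see \cite{vzGG} and \cite{BK78}).

Rational functions of the free variables are encoded by straight-line programs (slp's). An slp with divisions yields a division-free slp, at most four times longer, for numerators and denominators. As in \cite{HJS14}, these need not be coprime.

\emph{Generic} coefficients are those in a dense Zariski open set that depends only on $\cA$ and $\ell$. A \emph{probabilistic} algorithm draws integers at no cost, and it is correct and meets its complexity bound whenever they avoid a certain hypersurface.

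We will analyze our algorithms on inputs that are indeterminates $\theta$ over $\Q$, and call this the \emph{generic run}. Suppose it stops after $T$ operations, and let $H\in\Q[\theta]$ be the product of the numerators and denominators of all the non-zero rational functions it computes. By induction on the operations, on any input $\theta_0$ in a field of characteristic zero with $H(\theta_0)\ne0$, the algorithm takes the same branches and computes the specializations of the same functions. In particular, recording the operations performed on $\theta_0$ gives an slp for the generic output. As $\deg H\le2^{O(T)}$, random integers of $O(T)$ bits suffice, by the Schwartz--Zippel lemma.

\section{Theoretical results}\label{sec:theory}

\subsection{Normalized systems}

We call a family $B_1,\dots,B_m$ of finite subsets of $\Q^m$ \emph{normalized} if $\{0,e_i\}\subset B_i$ for every $i$. Its \emph{graph} has vertices $1,\dots,m$, and an arc $i\to k$ whenever $i\ne k$ and $b_k\ne0$ for some $b\in B_i$. Let $\Gamma_j$ be the subgraph induced on $\{1,\dots,j\}$. Every vertex is considered reachable from itself. Set
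$$g_i=\sum_{b\in B_i}c_{i,b}\,x^b,\qquad M_{ik}=\sum_{b\in B_i}b_k\,c_{i,b}\,x^b .$$
The base field $F$ is generated over $\Q$ by indeterminates: the $c_{i,b}$, further ones $\gamma_1,\dots,\gamma_m$, and possibly others. The partial derivative with respect to any of them extends uniquely to $\overline F$, and it vanishes on the elements that are algebraic over the remaining indeterminates. We write $\partial_{i,b}=\partial/\partial c_{i,b}$.

For $0\le j\le m$ and a lattice $\Lambda$ containing $B_1,\dots,B_j$, let
$$Z_j(\Lambda)=\{x\in\T_\Lambda\mid g_1=\dots=g_j=0,\ x_k=\gamma_k\hbox{ for }k>j\}.$$

\begin{lemma}\label{lem:basic}
The set $Z_j(\Lambda)$ is finite and non-empty, its points are conjugate over $F$, and its cardinality does not decrease when $j$ or $\Lambda$ grows. Moreover, for every $\xi\in Z_j(\Lambda)$:
\begin{enumerate}[(i)]
\item all the principal minors of $M=(M_{ik}(\xi))_{i,k\le j}$ are non-zero;
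\item if $u\in\Lambda$, and $i$ is reachable in $\Gamma_j$ from a vertex $k$ with $u_k\ne0$, then $\partial_{i,0}(\xi^u)\ne0$ and $\partial_{i,b}(\xi^u)=\xi^b\,\partial_{i,0}(\xi^u)$ for every $b\in B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cardinality is $[\Lambda:\Z^m]\,MV(B_1,\dots,B_j,\{0,e_{j+1}\},\dots,\{0,e_m\})$, which is positive and monotone. Consider the quotient by the defining equations of the polynomial ring over the group algebra $\Q[\Lambda]$ in all the indeterminates. The equations can be solved for $c_{1,0},\dots,c_{j,0},\gamma_{j+1},\dots,\gamma_m$, so this quotient is the polynomial ring over $\Q[\Lambda]$ in the other indeterminates, which is a domain. The $F$-algebra defined by the equations is a non-zero localization of it and has finite dimension, so it is a field. The points of $Z_j(\Lambda)$ are the $F$-embeddings of this field in $\overline F$. Hence they are conjugate, and the elements $z_{i,b}=c_{i,b}\xi^b$, for $i\le j$ and $b\ne0$, are algebraically independent over $\Q$.

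Put $z_i=z_{i,e_i}$. Then $M=\operatorname{diag}(z_1,\dots,z_j)+M'$, where $M'$ involves only the other $z_{i,b}$. Each principal minor contains the product of the corresponding $z_i$ with coefficient $1$, which proves (i).

The map $a\mapsto\partial_{i,b}(\xi^a)/\xi^a$ is additive on $\Lambda$. Thus it equals $\langle a,\epsilon\rangle$, where $\epsilon_k=\partial_{i,b}(\xi_k)/\xi_k$ is zero for $k>j$. Differentiating the equations gives $M(\epsilon_1,\dots,\epsilon_j)^{\mathrm t}=-\xi^be_i$, and so
$$\partial_{i,b}(\xi^u)=-\xi^b\,\xi^u\,\alpha,\qquad \alpha=\sum_{k\le j}u_k(M^{-1})_{ki}.$$
It remains to see that $\alpha\neq0$. Expanding $M^{-1}$ in powers of $z_1^{-1},\dots,z_j^{-1}$, we get
$$\alpha=\sum_{s\ge0}\ \sum_{k_0,\dots,k_s\,:\,k_s=i}(-1)^s\,\frac{u_{k_0}M'_{k_0k_1}\cdots M'_{k_{s-1}k_s}}{z_{k_0}\cdots z_{k_s}} .$$
An off-diagonal entry of $M'$ is non-zero exactly when it corresponds to an arc. Take a shortest path $i_0\to\dots\to i_s=i$ with $u_{i_0}\ne0$. By minimality, $u_{i_h}=0$ for $h>0$, and there is no arc $i_h\to i_{h'}$ with $h'>h+1$. Therefore this path gives the only non-zero contribution to the coefficient of $(z_{i_0}\cdots z_{i_s})^{-1}$.
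\end{proof}

\subsection{Reduction to a system with $\delta$ solutions}\label{sec:reduction}

In this subsection $\mathbf f$ has indeterminate coefficients $C=(C_{j,a})$, and $K=\Q(C)$. We use two facts from \cite[Sections 3.2 and 4.1]{HJS14}. First, under (\ref{eq:hall}), $V^*(\mathbf f)$ is irreducible over $K$ and has dimension $n-r$. Second, the transcendence basis of $K(V^*(\mathbf f))$ obtained by scanning $X_1,\dots,X_n$ greedily can be found in deterministic polynomial time. After renaming variables, this basis consists of $X'=(X_1,\dots,X_t)$ and $X''=(X_{t+r+1},\dots,X_n)$, where $t\le\ell\le t+r$ and $X'$ is a transcendence basis of $K(W)$. The degree of a geometric resolution of $W$ with free variables $X'$ is
$$\delta=[K(W):K(X')].$$
If $t=\ell$, then $W$ is the whole space, so we assume $t<\ell$.

Regard $\mathbf f$ as a square system in $X_{t+1},\dots,X_{t+r}$ over $K(X',X'')$, and divide each equation by one of its monomials, so that every support contains $0$. The coefficients $c_{j,b}(C,X',X'')$ of this system are non-zero linear forms in pairwise disjoint groups of the variables $C$. Hence they are part of an algebraically independent set of generators of $K(X',X'')$ over $\Q$, and can be treated as indeterminates.

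Since $X',X''$ is a transcendence basis, this system has a solution in the torus. So its mixed volume is positive, and any $s$ of its supports span a space of dimension at least $s$. By Rado's theorem, we can form a basis of $\Q^r$ by taking one vector from each support; matroid intersection finds it in polynomial time \cite{Edm70}. We write all exponents in this basis. The supports become a normalized family $B_1,\dots,B_r$, the original group of exponents becomes a lattice $\widetilde\Lambda$, and $X_i=x^{u_i}$ with $u_i\in\widetilde\Lambda$ for $t<i\le\ell$. By Cramer's rule and Hadamard's inequality, the coordinates of the $u_i$ and of the elements of the $B_j$ are at most $(2d)^r$ in absolute value.

Now keep only the vertices of the graph that are reachable from the index of a non-zero coordinate of some $u_i$, and number them $1,\dots,m$. No arc leaves this set, so $B_1,\dots,B_m$ and the $u_i$ lie in $\Q^m$. From now on, $\Lambda$ denotes the lattice that they generate. We choose the numbering so that, for every $j\le m$,
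\begin{equation}\label{eq:order}
\hbox{if $j$ is reachable from $i$ in $\Gamma_j$, then $i$ is reachable from $j$ in $\Gamma_j$.}
\end{equation}
To achieve this, give the number $m$ to a vertex of a strongly connected component that no arc enters, delete that vertex, and repeat.

\begin{proposition}\label{prop:reduction}
The map $x\mapsto(x^{u_{t+1}},\dots,x^{u_\ell})$ is a bijection from $Z_m(\Lambda)$ onto the generic fiber of $W$ over $K(X')$. In particular, $\#Z_m(\Lambda)=\delta$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}(ii), for every $j\le m$ there is an index $i$ such that $\xi^b=\partial_{j,b}(\xi^{u_i})/\partial_{j,0}(\xi^{u_i})$ for all $\xi\in Z_m(\Lambda)$ and $b\in B_j$. So the elements $\xi^{u_i}\in\overline F$ determine the values of $\xi$ on a generating set of $\Lambda$, and the map is injective.

A point $\zeta\in Z_r(\widetilde\Lambda)$ of the whole square system gives, together with $X'$ and $X''$, a generic point of $V^*(\mathbf f)$. Hence the generic fiber of $W$ is the set of conjugates of $(\zeta^{u_i})_i$ over $K(X')$. The restriction of $\zeta$ to $\Lambda$ lies in $Z_m(\Lambda)$, whose points are conjugate over $F$. Hence the image of our map is the set of conjugates of $(\zeta^{u_i})_i$ over $F$. As $F$ is purely transcendental over $K(X')$, the two sets coincide.
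\end{proof}

\begin{remark}\label{rem:one}
Let $\mu=\sum_{t<i\le\ell}\mu_iX_i$ have indeterminate coefficients. The geometric resolution of the image of $Z_m(\Lambda)$ has coefficients in $\Q(c,\mu)$. Substituting $c_{j,b}=c_{j,b}(C,X',X'')$ turns it into that of $W$, which does not involve $X''$. The polynomials $c_{j,b}(C,X',1,\dots,1)$ are still algebraically independent, so no denominator vanishes at them and they may be substituted instead.
\end{remark}

\subsection{Exchanging a binomial for an equation}\label{sec:exchange}

Fix $1\le j\le m$, and let $\Lambda_j$ be the lattice generated by $\Z^m$ and $B_1,\dots,B_j$. We show how to pass from $Z'=Z_{j-1}(\Lambda_j)$ to $Z''=Z_j(\Lambda_j)$. Both sets lie in
$$\cX=\{x\in\T_{\Lambda_j}\mid g_1=\dots=g_{j-1}=0,\ x_k=\gamma_k\hbox{ for }k>j\}.$$
Let $Q$ be the set of vertices from which $j$ is reachable in $\Gamma_j$, and put $P=\{1,\dots,j\}\setminus Q$ and $S=\{0\}\cup\bigcup_{i\in P}B_i$. With new indeterminates $\rho_b$, define
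$$\lambda=\sum_{b\in S}\rho_b\,x^b,\qquad \phi=\lambda\cdot(x_j-\gamma_j).$$

There is no arc from $P$ to $Q$. So the equations $g_i=0$ ($i\in P$) and $x_k=\gamma_k$ ($k>j$) form a generic square system for the group of vectors of $\Lambda_j$ whose coordinates indexed by $Q$ vanish. It follows that, for $b\in S$, the function $x^b$ takes finitely many values on $\cX$, all algebraic over the coefficients of these equations. Thus $\lambda$ is locally constant on $\cX$, and its values are non-zero and are annihilated by every $\partial_{i,b}$ with $i\in Q$.

To each $b\in B_1\cup\dots\cup B_j$ we attach a pair of derivations $(\partial_b,\partial_b^0)$. If $b\in S$, it is $(\partial/\partial\rho_b,\partial/\partial\rho_0)$. Otherwise, it is $(\partial_{i,b},\partial_{i,0})$ for some $i\in Q$ with $b\in B_i$.

\begin{lemma}\label{lem:separate}
For $\zeta\in Z''$ and $b\in B_1\cup\dots\cup B_j$, we have $\partial_b^0(\phi(\zeta))\ne0$ and $\partial_b(\phi(\zeta))=\zeta^b\,\partial_b^0(\phi(\zeta))$. Moreover, $\partial_{j,0}(\phi(\zeta))\ne0$, and $\phi$ is injective on $Z''$.
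\end{lemma}

\begin{proof}
The equations of $Z''$ involve neither $\gamma_j$ nor the $\rho_b$. Hence $\zeta_j\ne\gamma_j$, and $\partial\phi(\zeta)/\partial\rho_b=\zeta^b(\zeta_j-\gamma_j)$ for $b\in S$. For $i\in Q$, which includes $i=j$, we have $\partial_{i,b}(\phi(\zeta))=\lambda(\zeta)\,\partial_{i,b}(\zeta_j)$, and (\ref{eq:order}) allows us to apply Lemma \ref{lem:basic}(ii) with $u=e_j$. This proves the assertions on derivatives. They show that $\phi(\zeta)$ determines all the $\zeta^b$, and therefore $\zeta$.
\end{proof}

Let $\xi\in Z'$. By Lemma \ref{lem:basic}(i) and the formal implicit function theorem, there is a unique $\eta\in(\tau\overline F[[\tau]])^m$ such that the arc defined by
\begin{equation}\label{eq:arc}
x_\xi(\tau)^b=\xi^b\exp\langle b,\eta\rangle\qquad(b\in\Lambda_j)
\end{equation}
lies on $\cX$ and has $j$th coordinate $\gamma_j+\tau/\lambda(\xi)$. Along this arc, $\phi=\tau$. Set
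$$h_\xi=g_j(x_\xi(\tau)),\qquad \cN=\prod_{\xi\in Z'}h_\xi,\qquad q=\prod_{\zeta\in Z''}(\tau-\phi(\zeta)).$$

\begin{lemma}\label{lem:norm}
There is a polynomial $p$, coprime to $q$, such that $\cN=q/p$, $\deg p\le\deg q$ and $p(0)q(0)\ne0$.
\end{lemma}

\begin{proof}
Let $F_0$ be the field generated by the coefficients of the equations of $\cX$. The open subset $\cX^\circ$ of $\cX$ where $\det(M_{ik})_{i,k<j}\ne0$ is a smooth curve defined over $F_0$ on which $x_j$ is \'etale. It contains $Z'$ and $Z''$ by Lemma \ref{lem:basic}(i). Consider its smooth completion, which may be disconnected, and call the added points \emph{boundary points}. They are defined over $\overline{F_0}$.

At a boundary point $\beta$, the function $x_j$ takes a value in $\overline{F_0}\cup\{\infty\}$. Thus $\phi(\beta)$ is either $\infty$ or a non-zero element algebraic over $F_0(\gamma_j,\rho)$. So $\phi$, which is non-constant on every component, has the points of $Z'$ as its only zeros, and they are simple. Therefore $\cN$ is the expansion at $\tau=0$ of the norm of $g_j$ under the finite map $\phi$ to the projective line. The divisor of this norm is $\phi_*\operatorname{div}(g_j)$.

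The $c_{j,b}$ are linearly independent over $\overline{F_0}$ and $0\in B_j$. Hence
$$\ord_\beta g_j=\min_{b\in B_j}\ord_\beta x^b\le0$$
at every boundary point. So the zeros of $g_j$ are the points of $Z''$, and they are simple by Lemma \ref{lem:basic}(i). It follows that $g_j$ has $\#Z''$ poles counted with multiplicity, all at boundary points. This gives $\cN=q/p$, where $\deg p\le\#Z''$ and each root of $p$ is of the form $\phi(\beta)$. These roots are non-zero and are annihilated by $\partial_{j,0}$. By Lemma \ref{lem:separate}, no root of $q$ is annihilated by $\partial_{j,0}$. Thus $p$ and $q$ are coprime and $p(0)q(0)\ne0$.
\end{proof}

Let the derivations of $\overline F$ act on series coefficientwise. For $\xi\in Z'$, let $y_{\xi,1},\dots,y_{\xi,j}$ be the power series determined by
\begin{equation}\label{eq:y}
y_{\xi,j}=1,\qquad \sum_{i\le j}y_{\xi,i}\,M_{ik}(x_\xi(\tau))=0\quad\hbox{for }k<j .
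\end{equation}

\begin{proposition}\label{prop:derivatives}
For each derivation $\partial$ above, $w_\partial=pq\,\partial\cN/\cN$ is a polynomial of degree at most $2\deg q$. For $b\in B_1\cup\dots\cup B_j$, the polynomial $w_{\partial_b^0}$ is coprime to $q$, and
$$\zeta^b=w_{\partial_b}(\phi(\zeta))\big/w_{\partial_b^0}(\phi(\zeta))\quad\hbox{for every }\zeta\in Z''.$$
Furthermore, for $i\in Q$, $b\in B_i$ and $a\in S$,
\begin{equation}\label{eq:logder}
\frac{\partial_{i,b}\cN}{\cN}=\sum_{\xi\in Z'}\frac{y_{\xi,i}\,x_\xi(\tau)^b}{h_\xi},\qquad
\frac{1}{\cN}\frac{\partial\cN}{\partial\rho_a}=-\sum_{\xi\in Z'}\frac{\xi^a}{\lambda(\xi)}\,\frac{\tau}{h_\xi}\frac{dh_\xi}{d\tau}.
\end{equation}
\end{proposition}

\begin{proof}
We have $w_\partial=p\,\partial q-q\,\partial p$. Its value at a root $\theta=\phi(\zeta)$ of $q$ is $-p(\theta)q'(\theta)\,\partial\theta$, and $p(\theta)q'(\theta)\ne0$. The first assertions now follow from Lemma \ref{lem:separate}.

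Let $\epsilon_k$ be the logarithmic derivative under $\partial_{i,b}$ of the $k$th coordinate of $x_\xi(\tau)$. Since $\partial_{i,b}(\lambda(\xi))=0$, we have $\epsilon_k=0$ for $k\ge j$. So, for $s\le j$, the series $\partial_{i,b}(g_s(x_\xi(\tau)))$ equals $\sum_{k<j}M_{sk}(x_\xi(\tau))\,\epsilon_k$, plus $x_\xi(\tau)^b$ when $s=i$. It vanishes for $s<j$. Multiplying by $y_{\xi,s}$ and adding over $s$ gives $\partial_{i,b}h_\xi=y_{\xi,i}\,x_\xi(\tau)^b$, which proves the first formula. The second holds because $h_\xi$ is a series in $\tau/\lambda(\xi)$ whose coefficients do not depend on the $\rho_a$.
\end{proof}

\section{Algorithms}\label{sec:alg}

Until Section \ref{sec:rational} we consider the generic run, over $F$. By Lemma \ref{lem:basic} and Proposition \ref{prop:reduction}, every set $Z_j(\Lambda')$ with $\Lambda'\subset\Lambda$ has at most $\delta$ points. In particular, $\kappa=[\Lambda:\Z^m]=\#Z_0(\Lambda)\le\delta$.

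\subsection{Subroutines}

Points of a torus will be given by the values of the monomials that we need. List $0,e_1,\dots,e_m$, then the elements of $B_1,\dots,B_m$ in this order, and then $u_{t+1},\dots,u_\ell$, omitting repetitions. The list has $O(N)$ entries. For each entry $b$ after $e_m$, let $\nu_b$ be the least positive integer such that $\nu_bb$ lies in the group generated by the earlier entries. The product of the $\nu_b$ is $\kappa$, so at most $\log_2\delta$ of them exceed $1$. Since $\kappa\Lambda\subset\Z^m$, we can write
$$\nu_b\,b=\sum_{k\le m}n_ke_k+\sum_an_aa,\qquad 0\le n_a<\kappa,$$
with integer coefficients, where $a$ runs over the earlier entries with $\nu_a>1$. Then $|n_k|\le(1+\log_2\delta)\,\delta\,(2d)^r$. These integers are found in polynomial time by means of Hermite normal forms \cite{KB79}.

By induction along the list, non-zero values $v_b$ indexed by an initial segment of it that contains $e_m$ define a point of the corresponding torus if and only if $v_0=1$ and
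\begin{equation}\label{eq:relations}
v_b^{\nu_b}=\psi_b(v):=\prod_kv_{e_k}^{n_k}\prod_av_a^{n_a}
\end{equation}
for the entries $b$ after $e_m$. Evaluating $\psi_b$ takes one inversion and $O((r+\log\delta)(r\log d+\log\delta))$ multiplications.

A \emph{table} for a finite subset $Z$ of such a torus is a monic squarefree polynomial $q_0\in F[Y]$, together with elements $v_b\in R=F[Y]/(q_0)$, such that $\theta\mapsto(v_b(\theta))_b$ is a bijection from the roots of $q_0$ onto $Z$. For the sets $Z_j(\Lambda')$, the algebra $R$ is a field, by Lemma \ref{lem:basic}.

To change the primitive element we use the trace formulas of \cite{Rou99}. Let $R'$ be a reduced $F$-algebra of dimension $s\le\delta$ in which products and traces cost $\sO(s)$, and let $\theta\in R'$ separate its points. The traces $\Tr(\theta^i)$, $i\le s$, give the minimal polynomial $q_\theta$. For $v\in R'$, we have $v=w(\theta)/q_\theta'(\theta)$, where $w$ is the polynomial part of $q_\theta\sum_{i<s}\Tr(v\theta^i)Y^{-i-1}$. Thus $O(N)$ elements can be rewritten as polynomials in $\theta$ with $\sO(N\delta^2)$ operations.

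The first subroutine, \texttt{Adjoin}, extends a table for $Z_j(\Lambda')$ to one for $Z_j(\Lambda'+\Z b)$, where $b$ is the next entry of the list. If $\nu_b=1$, it sets $v_b=\psi_b(v)$. Otherwise, it forms $R'=R[y]/(y^{\nu_b}-\psi_b(v))$, sets $v_b=y$, and changes to the primitive element $Y+\rho y$, with a new indeterminate $\rho$. Traces in $R'$ are given by $\Tr(\sum_{i<\nu_b}a_iy^i)=\nu_b\Tr_R(a_0)$. The second case occurs at most $\log_2\delta$ times, so all the calls together cost
\begin{equation}\label{eq:adjoin}
\sO(r^2N\log(d)\,\delta+N\delta^2).
\end{equation}

The second subroutine follows Section \ref{sec:exchange}. Computing over $R$ treats all the points of $Z'$ at once, and sums over $Z'$ are traces.

\bigskip
\noindent\hrulefill

\noindent\textbf{Algorithm} \texttt{Exchange}

\medskip
\noindent INPUT: An index $j$ and a table for $Z'=Z_{j-1}(\Lambda_j)$, with algebra $R$.

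\medskip
\noindent For $\sigma=1,2,4,\dots$, with all series truncated modulo $\tau^{2\sigma+1}$:
\begin{enumerate}
\item Compute the vector $\eta$ of (\ref{eq:arc}) over $R$ by Newton iteration. Deduce the series $x(\tau)^b$, the series $h=g_j(x(\tau))$ and the solution of (\ref{eq:y}).
\item Compute $\cN/\cN(0)=\exp\Tr\log(h/h(0))$ and the series (\ref{eq:logder}).
\item Find coprime $\tilde q,\tilde p$ of degrees at most $\sigma$, with $\tilde q$ monic and $\tilde p(0)\ne0$, such that $\tilde q/\tilde p\equiv\cN/\cN(0)$.
\item Let $\tilde w_\partial$ be the truncation of $\tilde p\tilde q\,\partial\cN/\cN$. Set $v_{e_k}=\gamma_k$ for $k>j$, and $v_b=\tilde w_{\partial_b}/\tilde w_{\partial_b^0}\bmod\tilde q$ for the other $b\in B_1\cup\dots\cup B_j$.
\item Stop if Steps 3 and 4 could be carried out, $\tilde q$ is squarefree and non-constant, and the following hold modulo $\tilde q$: the $v_b$ are invertible, $v_0=1$, they satisfy (\ref{eq:relations}) and the equations $g_1=\dots=g_j=0$, and $\phi(v)=\tau$.
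\end{enumerate}
\noindent OUTPUT: The table $(\tilde q,(v_b)_b)$ for $Z''=Z_j(\Lambda_j)$, with $\tau$ renamed $Y$.

\noindent\hrulefill

\begin{lemma}\label{lem:exchange}
Algorithm \emph{\texttt{Exchange}} is correct and performs $\sO((rN+r^3)\delta^2+r^2N\log(d)\,\delta)$ operations in $F$.
\end{lemma}

\begin{proof}
If the test in Step 5 succeeds, the roots of $\tilde q$ parametrize a non-empty subset of $Z''$ defined over $F$, and they do so injectively because $\phi(v)=\tau$. As the points of $Z''$ are conjugate, this subset is all of $Z''$. So any output is correct.

If $\sigma\ge\#Z''$, Lemma \ref{lem:norm} and the uniqueness of Pad\'e approximants show that $\tilde q=q$ and $\tilde p=\cN(0)p$. Then $\tilde w_\partial=\cN(0)w_\partial$, and the test succeeds by Proposition \ref{prop:derivatives}. Hence there are $O(\log(2\delta))$ rounds, all with $\sigma<2\delta$.

A product, inverse, exponential, logarithm or trace in the local ring $R[\tau]/(\tau^{2\sigma+1})$ costs $\sO(\delta^2)$. In Step 1, $\eta_j=\log(1+\tau/(\lambda\gamma_j))$ and $\eta_k=0$ for $k>j$. The other coordinates require $O(\log(2\sigma))$ Newton iterations. Each takes at most $N$ exponentials, $O(rN)$ ring operations for the $\langle b,\eta\rangle$, the $g_i$ and the $M_{ik}$, and $O(r^3)$ for Gaussian elimination. The same bound covers (\ref{eq:y}). Step 2 costs $\sO(N\delta^2)$, Steps 3 and 4 cost $\sO(N\delta)$, and Step 5 costs $\sO(r^2N\log(d)\,\delta)$.
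\end{proof}

\subsection{The main algorithm}

\noindent\hrulefill

\noindent\textbf{Algorithm} \texttt{Eliminate}

\medskip
\noindent INPUT: A system $\mathbf f$ whose supports satisfy (\ref{eq:hall}), and the integer $\ell$.
\begin{enumerate}
\item Find the free variables $X'$. If $t=\ell$, return the whole space. Otherwise, compute $B_1,\dots,B_m$ and the $u_i$ as in Section \ref{sec:reduction}, and the relations (\ref{eq:relations}).
\item Compute the coefficients $c_{j,b}=c_{j,b}(C,X',1,\dots,1)$.
\item Form the table of the single point of $Z_0(\Z^m)$: $q_0=Y$, $v_0=1$, $v_{e_k}=\gamma_k$.
\item For $j=1,\dots,m$, apply \texttt{Adjoin} to the new elements of $B_j$, and then apply \texttt{Exchange}.
\item Apply \texttt{Adjoin} to the new elements among $u_{t+1},\dots,u_\ell$.
\item Rewrite the table in terms of the primitive element $\sum_i\mu_iv_{u_i}$, with minimal polynomial $q_\mu$.
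\end{enumerate}
\noindent OUTPUT: The geometric resolution $(q_\mu,v_{u_{t+1}},\dots,v_{u_\ell})$ of $W$ with free variables $X'$.

\noindent\hrulefill

\begin{theorem}\label{thm:generic}
When $C$, $X'$, $\mu$, $\gamma$ and all the auxiliary parameters $\rho$ are indeterminates, Algorithm \emph{\texttt{Eliminate}} is correct. Step 1 takes deterministic polynomial time, and the other steps perform $\sO(N\log(d)(n+r^3\delta^2))$ field operations.
\end{theorem}

\begin{proof}
Step 1 was discussed above. The $c_{j,b}$ of Step 2 are algebraically independent, so the analysis of the subroutines applies, and Step 5 ends with a table for $Z_m(\Lambda)$. By Proposition \ref{prop:reduction} and Remark \ref{rem:one}, the element used in Step 6 separates its points and the output is the geometric resolution of $W$.

Step 2 costs $O(nN\log d)$ and Step 6 costs $\sO(N\delta^2)$. Adding (\ref{eq:adjoin}) and $m\le r$ times the bound of Lemma \ref{lem:exchange}, we obtain
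$$\sO\big(nN\log d+r^3N\log(d)\,\delta+(r^2N+r^4)\,\delta^2\big).$$
This implies the statement, since $r\le N$.
\end{proof}

\subsection{Examples}\label{sec:examples}

We first take the example of \cite[Section 4.3]{HJS14}, where $n=5$, $\ell=3$, $X'=(X_1,X_2)$ and $X''=X_4$. Setting $X_4=1$ and dividing the second equation by $X_3X_5^2$, it becomes
$$\begin{cases}
C_{11}+C_{12}X_1X_2\,X_3+C_{13}X_1^2\,X_5^2+C_{14}X_5^4=0\\
C_{21}X_1+C_{22}X_2\,X_3X_5^2+C_{23}X_1X_2^3\,X_3^{-1}X_5^2=0.
\end{cases}$$
With $x_1=X_3$ and $x_2=X_3X_5^2$, we get $B_1=\{0,e_1,(-1,1),(-2,2)\}$, $B_2=\{0,e_2,(-2,1)\}$ and $u_3=e_1$. The lattice $\Lambda=\Z^2$ has index $2$ in $\widetilde\Lambda$. The sets $Z_0$, $Z_1$, $Z_2$ have $1$, $3$ and $\delta=5$ points, whereas the computation in \cite{HJS14} goes through a resolution of degree $10$.

The gap can be exponential. Let $\ell=r\ge2$, $n=2r-1$, and
$$f_j=p_{j0}+p_{j1}X_{r+1}+\dots+p_{j,r-1}X_{2r-1}\qquad(1\le j\le r),$$
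where the $p_{ji}$ are generic affine forms in $X_1,\dots,X_r$. Then $W=\{\det(p_{ji})=0\}$, so $\delta=\deg W=r$. On the projective closure of a generic $r$-dimensional affine subspace, the $f_j$ restrict to $r$ general quadrics through the point at infinity where $X_{r+1},\dots,X_{2r-1}$ vanish. By the theorems of Bertini and B\'ezout, they meet in $2^r-1$ further points, all in the torus. Hence $\cD=2^r-1$.

\subsection{Generic rational coefficients}\label{sec:rational}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H(C,X',\mu,\gamma,\rho)$ be the polynomial attached in Section \ref{sec:model} to the generic run of \texttt{Eliminate}. If the coefficient vector $\mathbf c\in\Q^N$ is generic, $H(\mathbf c,\cdot)$ is not the zero polynomial. We run the algorithm over $\Q$, with $C=\mathbf c$ and random integers for the other indeterminates, and we record its operations as an slp with inputs $X'$. If $H$ does not vanish at the chosen point, this takes the number of operations in Theorem \ref{thm:generic}, and the slp computes the generic resolution with $C$ and $\mu$ specialized. We must show that this is a geometric resolution of the specialized variety $W$.

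Let $\cW\subset\C^N\times\C^\ell$ be the closure of the projection of the incidence variety $\{\mathbf f=0\}\subset\C^N\times(\C^*)^n$. It is irreducible of dimension $N+t$. By the theorem on the dimension of fibers, for generic $\mathbf c$ the fiber $\cW_{\mathbf c}$ has pure dimension $t$, and none of its components lies in a given proper closed subset of $\cW$. Since the projection contains a dense open subset of $\cW$, it follows that $\cW_{\mathbf c}=W$.

The fact that the generic resolution describes the generic fiber of $\cW\to\C^N\times\C^t$ is expressed by finitely many polynomial identities with coefficients in $\Q(C,X',\mu)$. Let $G(C,X')$ be a non-zero coefficient, with respect to $\mu$, of a common denominator of all of them. Over every point where $G\ne0$, the fiber of $\cW$ is finite and is described by the specialized resolution, with $\mu$ still indeterminate. For generic $\mathbf c$, the polynomial $G$ vanishes identically on no component of $\cW_{\mathbf c}$. So every component dominates $\C^t$, and setting $C=\mathbf c$ gives a geometric resolution of $W$. It remains one for each value of $\mu$ at which it is defined and $q_\mu$ is squarefree. Both conditions follow from $H\ne0$, because Step 6 inverts $q_\mu'$ modulo $q_\mu$. Finally, $\delta$ is the cardinality of a finite linear section of $W$, so $\delta\le\deg W$.
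\end{proof}

\subsection{Division-free and dense outputs}

By \emph{generic coordinates} we mean that the free variables are $U_i=L_i(X_1,\dots,X_\ell)$, $1\le i\le t$, for random affine forms $L_i$.

We use the global Newton iterator of \cite[Section 4]{GLS01} (see also \cite[Section 4.2]{Sch03}) in the following form. Consider $s$ polynomials in $s$ unknowns and parameters $U$, given by a division-free slp of length $T$. Suppose we have a geometric resolution of $D$ solutions at $U=\omega\in\Q^t$ at which the Jacobian is invertible. Then the resolution of their lifts over $U=\omega+\tau z$, for the same linear form, can be computed modulo $\tau^{D+1}$ with $(sT)^{O(1)}\sO(D^2)$ operations. The only inversion takes place at $\tau=0$, so the computation is division-free in $z=(z_1,\dots,z_t)$.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Add to $\mathbf f$ random scalar multiples of the equations $L_i-U_i$, place the variables $U$ first, and project to $(U,X_1,\dots,X_\ell)$. The enlarged system is generic for its supports, and the closure of its projection is the graph of $(L_1,\dots,L_t)$ over $W$. On this system, \texttt{Eliminate} selects $U$ as free variables, and $\delta=D$.

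The linear parts of the $L_i$ have no common zero among the points at infinity of $W$. So the map from $W$ to the $U$-space is finite, and $\|x\|=O(1+\|U\|)$ on $W$. The Kronecker representation consists of
$$q_\mu=\prod_x(Y-\mu(x)),\qquad w_i=\sum_xx_i\prod_{x'\ne x}(Y-\mu(x')),$$
where $x$ and $x'$ run over the fiber. These are therefore polynomials in $(U,Y)$ of total degree at most $D$.

Consider the square system in the unknowns $v_b$, $b\ne0$, formed by the $m$ equations $\sum_bc_{j,b}v_b=0$, with $v_0=1$, and the relations (\ref{eq:relations}) with denominators cleared. It has an slp of length $(nN\log d)^{O(1)}$. Its generic solutions in the torus are simple, because the relations are triangular and by Lemma \ref{lem:basic}(i). Running \texttt{Eliminate} at a random point $U=\omega$ thus gives a resolution of $D$ simple solutions, to which we apply the Newton iterator. By uniqueness of the lifts, the result is the generic table evaluated at $U=\omega+\tau z$. Multiplying by $\partial q_\mu/\partial Y$ modulo $q_\mu$, we obtain a division-free slp in $z$ for the coefficients in $\tau$ and $Y$ of
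$$q_\mu(\omega+\tau z,Y)\quad\hbox{and}\quad w_i(\omega+\tau z,Y).$$
By the degree bound, nothing is lost in the truncation. Setting $z=U-\omega$ and $\tau=1$ proves (a).

Each of these $O(\ell D^2)$ coefficients is a form in $z$ of known degree at most $D$. It is determined by its values at the $E=\binom{D+t-1}{t-1}$ points $(1,k_2,\dots,k_t)$ with $k_i\in\Z_{\ge0}$ and $\sum k_i\le D$, and interpolation on this grid takes $\sO(tE)$ operations \cite{vdHS13}. We evaluate the slp at these points and interpolate. Since
$$D^2E\le t(t+1)\binom{D+t+1}{t+1},$$
we obtain $q_\mu(\omega+z,Y)$ and the $w_i(\omega+z,Y)$ in dense form within the bound of (b). An affine change of variables is a composition of $O(t^2)$ elementary ones, each of which amounts to a scaling or to univariate Taylor shifts on disjoint groups of coefficients. So we can return to the variables $U$ within the same bound.

If $t=\ell-1$, then $(L_1,\dots,L_t,\mu)$ is an invertible affine map. The polynomial $q_\mu(L_1,\dots,L_t,\mu)$ has degree $D$ and vanishes on $W$, so it is the equation of $W$. It is obtained by one more affine change of variables.
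\end{proof}

\subsection{The role of the hypotheses}

Two elementary reductions show that both the restriction to the torus and the genericity are needed. Let $V(\mathbf f)$ be the set of all the common zeros of $\mathbf f$ in $\C^n$.

\begin{proposition}\label{prop:hard}
The following problems are NP-hard for systems with $d=2$ and $\ell=1$ whose supports satisfy (\ref{eq:hall}) and have $\delta=1$:
\begin{enumerate}[(a)]
\item for generic coefficients, deciding whether $\overline{\pi(V(\mathbf f))}$ is one point or the line, given that it is one of the two;
\item for arbitrary coefficients, deciding whether $\overline{\pi(V^*(\mathbf f))}$ is one point or empty, given that it is one of the two.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Given a formula in conjunctive normal form, take variables $X_1$ and $w$, variables $y_i,\bar y_i,z_i$ for each Boolean variable, and a variable $s_\Theta$ for each clause $\Theta$. With each $*$ standing for an arbitrary non-zero coefficient, consider the polynomials
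$$w\,(*+*X_1),\qquad *\,y_i\bar y_i+*\,wz_i,\qquad *+s_\Theta\sum_{l\in\Theta}*\,l,$$
where $l$ runs over the variables $y_i$ or $\bar y_i$ that represent the literals of $\Theta$. Each of $X_1$, $z_i$, $s_\Theta$ occurs in only one polynomial, with non-constant exponent, so (\ref{eq:hall}) holds. There are solutions with $w\ne0$, and they all have the same $X_1$. When $w=0$, the variable $X_1$ is unconstrained. The remaining equations are then solvable exactly when every clause can have a non-zero literal while $y_i\bar y_i=0$ for all $i$. So the projection is the line if and only if the formula is satisfiable.

(b) Given positive integers $a_1,\dots,a_s$, consider
$$X_1-1,\qquad w-1,\qquad y_i^2-1\ \ (1\le i\le s),\qquad (w-1)z+\sum_ia_iy_i .$$
The supports satisfy (\ref{eq:hall}). The projection is $\{1\}$ if $\sum\pm a_i=0$ for some choice of signs, and it is empty otherwise. This is the partition problem.
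\end{proof}

A polynomial number of operations and zero tests in $\Q$ can be simulated in randomized polynomial time by modular arithmetic \cite{Sch79}. Therefore, an extension of Theorem \ref{thm:main} to either setting, with any bound polynomial in the input size and the degree of the output, would imply $\mathrm{NP}\subset\mathrm{BPP}$.

\end{document}
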